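\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Caffarelli-Kohn-Nirenberg inequality]{Stability of the Caffarelli-Kohn-Nirenberg inequality up to the Felli-Schneider curve: the best constant and the number of bubbles}
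\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u\geq0$ have roughly the energy of $\nu$ bubbles of the Caffarelli-Kohn-Nirenberg inequality, and let $\Gamma$ be the dual norm of its Euler-Lagrange residual. On the Felli-Schneider curve, Wei and Wu bounded the distance from $u$ to the sums of $\nu$ bubbles by an unspecified multiple of $\Gamma^{1/3}$ as $\Gamma\to0$. We prove that the best constant in this limit is $(\nu/\kappa)^{1/3}$, with $\kappa$ explicit, whereas the best constant valid for all $\Gamma$ has the exact order $\nu^{2/3}$. More generally, we determine the order of the largest possible distance to the sums of bubbles, jointly in $\Gamma$, in $\nu$ and in the distance of the parameters to the curve, in the whole subcritical symmetry region. The main tool is a Struwe decomposition for sequences of unbounded energy, which holds as soon as $\sqrt{\nu}\,\Gamma\to0$.

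\vspace{3mm}\noindent{\bf Keywords:} Caffarelli-Kohn-Nirenberg inequality; Sharp stability; Felli-Schneider curve; Struwe decomposition; Best constant.

\vspace{3mm}\noindent{\bf AMS} Subject Classification 2020: 35B35; 35B09; 35B53; 35J20.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and Previous Results}
Let $d\geq2$, $a<a_c:=\frac{d-2}{2}$, $a<b<a+1$ and $p=\frac{d+2(1+a-b)}{d-2(1+a-b)}$. The Caffarelli-Kohn-Nirenberg (CKN) inequality \cite{CKN} states that
\begin{equation}\label{ckn}
\bigg(\int_{\bbr^d}|x|^{-b(p+1)}|u|^{p+1}dx\bigg)^{\frac{2}{p+1}}\leq S_{a,b}\|u\|^2,\qquad \|u\|^2:=\int_{\bbr^d}|x|^{-2a}|\nabla u|^2dx,
\end{equation}
on the completion $D^{1,2}_a(\bbr^d)$ of $C_c^\infty(\bbr^d)$ in the norm $\|\cdot\|$. Put $\lambda=a_c-a$ and $\Lambda=\lambda^2$. The Euler-Lagrange equation
\begin{equation}\label{el}
-\dv(|x|^{-2a}\nabla u)=|x|^{-b(p+1)}u^p,\qquad u\geq0,
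\end{equation}
is solved by the bubbles $W_r(x)=r^{\lambda}W(rx)$, $r>0$, where
\[
W(x)=\big(2(p+1)\Lambda\big)^{\frac1{p-1}}\big(1+|x|^{(p-1)\lambda}\big)^{-\frac2{p-1}}.
\]
Symmetry breaking was discovered by Catrina and Wang \cite{CW}. Felli and Schneider \cite{FS} showed that it occurs when $a<0$ and
\[
b<b_{FS}(a):=\frac{d\lambda}{2\sqrt{\Lambda+d-1}}-\lambda .
\]
By the work of Chou and Chu \cite{CC} and of Dolbeault, Esteban and Loss \cite{DEL}, the bubbles are the only positive solutions of finite energy in the remaining region
\[
\mathcal P=\{(a,b)\mid a<a_c,\ a<b<a+1,\text{ and }b\geq b_{FS}(a)\text{ if }a<0\}.
\]

There are two stability questions attached to this classification. The first one, modelled on the theorem of Bianchi and Egnell \cite{BE}, concerns the deficit in \eqref{ckn}. The deficit controls the square of the distance to the extremals off the Felli-Schneider curve (Wei and Wu \cite{WW22}), and its fourth power on the curve (Frank and Peteranderl \cite{FP}). Li and Wei \cite{LW} recently found how the constants in these estimates depend on $d$.

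The second question is the subject of this paper. It asks for a quantitative form of Struwe's decomposition \cite{S}. Let $E=\|W\|^2$ and let $\nu\geq1$ be an integer. Consider functions with
\begin{equation}\label{window}
u\geq0,\qquad \big(\nu-\tfrac12\big)E<\|u\|^2<\big(\nu+\tfrac12\big)E,
\end{equation}
and let $\Gamma(u)$ be the norm of $\dv(|x|^{-2a}\nabla u)+|x|^{-b(p+1)}u^p$ in the dual of $D^{1,2}_a(\bbr^d)$. One wants to bound, in terms of $\Gamma(u)$, the distance from $u$ to one of the sets
\[
\cM_\nu=\Big\{\sum_{j=1}^\nu W_{r_j}\Big\},\qquad \cM_\nu^+=\Big\{\sum_{j=1}^\nu \alpha_jW_{r_j}\ \Big|\ \alpha_j>0\Big\},\qquad \cM=\bigcup_{N\geq1}\cM_N .
\]
For the Sobolev inequality the sharp rates are due to Ciraolo, Figalli and Maggi \cite{CFM}, Figalli and Glaudo \cite{FG}, and Deng, Sun and Wei \cite{DSW}. To state what is known for \eqref{el}, we introduce the function
\begin{equation}\label{F}
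F(x)=\bigg(\int_0^1\min\{x,r\}^2r^{p-3}dr\bigg)^{\frac12}.
\end{equation}
As $x\to0$, it has the order $x$ if $p>2$, $x|\log x|^{1/2}$ if $p=2$, and $x^{p/2}$ if $p<2$.

\begin{theorem}[Wei-Wu \cite{WW22,WW24}]\label{known}
Fix $(a,b)\in\mathcal P$ and $\nu\geq1$. There are $C,\delta>0$, depending on $d,a,b,\nu$, such that every $u$ with \eqref{window} and $\Gamma=\Gamma(u)\leq\delta$ satisfies
\[
\dist(u,\cM_\nu^+)\leq C\begin{cases}
\Gamma^{1/3}&\text{on the Felli-Schneider curve},\\
F(\Gamma)&\text{off the curve, if }\nu\geq2,\\
\Gamma&\text{off the curve, if }\nu=1.
\end{cases}
\]
These rates are optimal.
\end{theorem}

The first line is the main theorem of \cite{WW24}; a revised version of that paper states it for $\cM_\nu$. The case $\nu=1$ of the first line was proved by Zhou and Zou \cite{ZZ}. They also bounded the constant as $\Gamma\to0$, and pointed out that their bound is in general not optimal. To our knowledge the best constant was not known for any $\nu$. Neither was the dependence of $C$ and $\delta$ on $\nu$, nor the way in which the last two rates turn into the first one as $b\downarrow b_{FS}(a)$.

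\subsection{Main result}
We answer these three questions. Put
\begin{equation}\label{param}
n=\frac{2(p+1)}{p-1},\quad m=\sqrt{1+\frac{d-1}{\Lambda}},\quad \tau=\frac{m(2m+p-1)}{p+1},\quad \mu=1-\frac p\tau .
\end{equation}
In $\mathcal P$ we have $n=\frac d{1+a-b}>d$, $m\geq\frac{p+1}2$ and $0\leq\mu<1$. The Felli-Schneider curve is the set where $m=\frac{p+1}{2}$, that is, where $\mu=0$. Let $\sigma=\frac{2d(n-1)}{d-1}>2n$, and let $\zeta$ be the bounded solution on $\bbr$ of
\begin{equation}\label{zeta}
-\zeta''+(n-2)(\tanh y)\zeta'+(\sigma-n\sech^2y)\zeta=\sech^2y .
\end{equation}
By the maximum principle $\zeta$ exists, is unique and even, and $0<\zeta<1/n$. We define
\begin{equation}\label{kappa}
\kappa=\frac{8(n+1)(n-d)}{n(n^2-4)(d+2)E}\bigg(1+n\,\frac{\int_\bbr\zeta\sech^{n+2}y\,dy}{\int_\bbr\sech^{n+2}y\,dy}\bigg).
\end{equation}
This is a positive continuous function on $\mathcal P$. For $\gamma\geq0$, let $\Phi_\nu(\gamma)$ be the nonnegative root of
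\[
\mu\Phi+\frac\kappa\nu\Phi^3=\gamma .
\]

\begin{theorem}\label{main}
Let $d\geq2$, let $\mathcal K\subset\mathcal P$ be compact and let $0<\eta<1$. There is $C=C(d,\mathcal K,\eta)>1$ such that the following holds for all $(a,b)\in\mathcal K$ and all $\nu\geq1$.
\begin{enumerate}
\item[$(a)$] Every $u$ with \eqref{window} satisfies, with $\Gamma=\Gamma(u)$,
\begin{equation}\label{mainest}
\dist(u,\cM)\leq(1+\eta)\Phi_\nu(\Gamma)+C\Gamma+C\sqrt{\nu-1}\,F(\sqrt\nu\,\Gamma).
\end{equation}
The right hand side also bounds $\dist(u,\cM_\nu)$ if $\nu^{3/2}\Gamma\leq C^{-1}$. It does so for all $\Gamma$ once the term $C(\nu^{3/2}\Gamma)^{1/2}$ is added.
\item[$(b)$] For every $0<\gamma\leq C^{-1}\nu^{-1/2}$ there are $u_1,u_2$ with \eqref{window} and $\Gamma(u_i)\leq\gamma$ such that
\begin{align*}
\dist(u_1,\cM\cup\cM_\nu^+)&\geq(1-\eta)\Phi_\nu(\gamma),\\
\dist(u_2,\cM\cup\cM_\nu^+)&\geq C^{-1}\sqrt{\nu-1}\,F(\sqrt\nu\,\gamma).
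\end{align*}
If $\nu^{3/2}\gamma\geq C$, then also $\dist(u_2,\cM_\nu^+)\geq C^{-1}(\nu^{3/2}\gamma)^{1/2}$.
\end{enumerate}
\end{theorem}

The set $\mathcal K$ may meet the Felli-Schneider curve, and $(a)$ requires no smallness of $\Gamma$. On the curve we obtain the following sharp form of the main theorem of \cite{WW24}.

\begin{corollary}\label{cor}
Let $d\geq2$, $a<0$ and $b=b_{FS}(a)$. For $0<\gamma\leq\infty$, let $C_\nu(\gamma)$ be the least constant such that
\[
\dist(u,\cM_\nu)\leq C_\nu(\gamma)\,\Gamma(u)^{\frac13}
\]
for all $u$ with \eqref{window} and $\Gamma(u)\leq\gamma$. Then, with $C=C(d,a)$,
\[
\lim_{\gamma\to0}C_\nu(\gamma)=\Big(\frac\nu\kappa\Big)^{\frac13}\qquad\text{and}\qquad C^{-1}\nu^{\frac23}\leq C_\nu(\infty)\leq C\nu^{\frac23}
\]
for every $\nu\geq1$. The same holds with $\cM_\nu^+$ or $\cM$ in place of $\cM_\nu$.
\end{corollary}

\begin{remark}
By Theorem~\ref{main}, the supremum of $\dist(u,\cM)$ under \eqref{window} and $\Gamma(u)\leq\gamma$ is comparable to
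\[
\min\Big\{\frac\gamma\mu,\,(\nu\gamma)^{\frac13}\Big\}+\sqrt{\nu-1}\,F(\sqrt\nu\,\gamma)\qquad\text{for }\gamma\leq\nu^{-1/2},
\]
and to the trivial bound $\sqrt\nu$ for larger $\gamma$. So there are two thresholds. Closeness to a sum of bubbles is lost when $\Gamma$ has the order $\nu^{-1/2}$. The energy stops counting the bubbles correctly much earlier, at the order $\nu^{-3/2}$. The dependence on $\nu$ appears to be new off the curve too. For example, there and for $p>2$, the best constant in $\dist(u,\cM)\leq C\,\Gamma(u)$ has the order $\nu$.
\end{remark}

\begin{remark}
The restriction to $\mathcal P$ is natural. Below the curve there are nonradial positive solutions, and for $a=b$ Aubin-Talenti bubbles can concentrate away from the origin. We do not determine the best constant in front of the last term of \eqref{mainest}, nor the behaviour of $C$ as $\mathcal K$ exhausts $\mathcal P$.
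\end{remark}

\subsection{Sketch of the proof}
We work on the cylinder, where a sum of bubbles is a chain of translates of one profile.

In the first step we show that $u$ is locally close to a chain when $\sqrt\nu\,\Gamma$ is small. Struwe's argument does not apply, because the energy is unbounded and local limits could be, for instance, periodic solutions. We use the Hamiltonian, or Pohozaev invariant, which is familiar from the study of isolated singularities \cite{CGS,KMPS}. It has size $O(\sqrt\nu\,\Gamma)$, so it vanishes for every local limit. We deduce that each local limit decays at one end of the cylinder, and classify such solutions by the method of \cite{DEL}.

In the second step we replace $u$ by the solution of a projected problem. Finite-dimensional reduction was introduced in stability questions in \cite{DSW}, and reductions uniform in the number of bumps are known from existence problems (see \cite{AW}). Unlike in \cite{WW24}, the coordinates $\beta_j$ along the degenerate directions are parameters of a nonlinear problem that we solve exactly. For this reason an expansion to third order is enough.

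In the third step we estimate the interactions $Q_j$ of neighbouring bubbles and the $\beta_j$. The Hamiltonian gives $Q_j\lesssim\sqrt\nu\,\Gamma$. For large $\nu$ this is too weak to neglect the interaction in the equation for $\beta_j$. An explicit supersolution shows that the interaction has a favourable sign, and this leads to $\Phi_\nu$.

The example $u_1$ spreads the residual evenly over the degenerate directions of $\nu$ distant bubbles. The example $u_2$ is a radial chain whose interactions increase slowly from both ends to the middle.

\subsection{Structure of this paper}
Section~2 treats a single bubble and computes $\kappa$. Section~3 proves the decomposition with unbounded energy. Section~4 sets up the reduction. Section~5 estimates the interactions and the energy. Section~6 estimates $\beta$ and proves $(a)$ of Theorem~\ref{main}. Section~7 proves $(b)$ and Corollary~\ref{cor}.

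\section{Preliminaries}
Let $\cC=\bbr\times\Sp$ and $L=-\partial_t^2-\Delta_\theta+\Lambda$. The substitution $u(x)=|x|^{-\lambda}v(-\log|x|,x/|x|)$ is an isometry of $D^{1,2}_a(\bbr^d)$ onto $H^1=H^1(\cC)$ with the inner product $\langle v,w\rangle=\int_\cC(\nabla v\cdot\nabla w+\Lambda vw)$; see \cite{CW}. It turns \eqref{el} into $Lv=v^p$, the residual into
\[
\Gamma(v)=\|\mathcal D(v)\|,\qquad \mathcal D(v)=v-L^{-1}(v^p),
\]
and the bubbles into the translates of
\[
\Psi(t)=\Big(\frac{(p+1)\Lambda}2\Big)^{\frac1{p-1}}(\cosh\alpha t)^{-\frac2{p-1}},\qquad \alpha=\frac{(p-1)\lambda}2 .
\]
The condition $m\geq\frac{p+1}2$ is equivalent to $\alpha^2\leq\frac{d-1}{n-1}$, with equality on the curve.

Unless stated otherwise, the constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $d$ and $\mathcal K$. Thus $\Psi\sim e^{-\lambda|t|}$. We write $\bar v(t)$ for the mean of $v(t,\cdot)$, and call $v$ radial if $v=\bar v$. The operator $L^{-1}$ preserves positivity, and on radial functions it is the convolution with $e^{-\lambda|t|}/(2\lambda)$. Let
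\[
\|v\|_{r,ul}=\sup_s\|v\|_{L^r([s,s+1]\times\Sp)},\qquad \|v\|_{ul}=\|v\|_{p+1,ul}.
\]
The H\"older and Sobolev inequalities on pieces of unit length give
\begin{equation}\label{mult}
\|L^{-1}(g\xi)\|\lesssim\|g\|_{n/2,ul}\|\xi\|\qquad\text{for }\xi\in H^1 .
\end{equation}
The Hamiltonian of a nonnegative $v\in C^1(\cC)$ is
\[
H_v(t)=\int_{\Sp}\Big(\Lambda v^2+|\nabla_\theta v|^2-v_t^2-\frac2{p+1}v^{p+1}\Big)d\theta .
\]
If moreover $v\in H^2\cap L^\infty$, then $H_v\in W^{1,1}(\bbr)$ and
\begin{equation}\label{ham}
H_v'(t)=2\int_{\Sp}(Lv-v^p)v_t\,d\theta,\qquad H_v(\pm\infty)=0 .
\end{equation}
The functions $F$ and $\Phi_\nu$ are nondecreasing, and $F(kx)\leq kF(x)$, $\Phi_\nu(kx)\leq k\Phi_\nu(x)$ for $k\geq1$. Also
\begin{equation}\label{Fprop}
F(x)^2\sim x^2\int_x^1r^{p-3}dr\quad\text{for }x\leq\tfrac12,\qquad F(x)^2=o(x)\quad\text{as }x\to0,
\end{equation}
uniformly on $\mathcal K$.

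Let $\cL=L-p\Psi^{p-1}$, $e_0=\Psi'/\|\Psi'\|$ and $e_l=\Psi^m\theta_l/\|\Psi^m\theta_l\|$ for $1\leq l\leq d$. These functions are orthonormal. From $\Psi'^2=\Lambda\Psi^2-\frac2{p+1}\Psi^{p+1}$ and $m^2\Lambda=\Lambda+d-1$ we get
\[
Le_0=p\Psi^{p-1}e_0,\qquad Le_l=\tau\Psi^{p-1}e_l\quad(l\geq1).
\]
Hence $\cL e_0=0$ and $\cL e_l=\mu Le_l$ for $l\geq1$. Moreover $|e_l|\lesssim\Psi$ and $|Le_l|\lesssim\Psi^p$ for all $l$.

\begin{lemma}\label{one}
For $\xi\in H^1$ we have $\|\xi\|\lesssim\|\cL\xi\|_{H^{-1}}+\sum_{l=0}^d|\langle\xi,e_l\rangle|$. In particular, if $\xi$ is orthogonal to all $e_l$ and $\cL\xi=\sum_lc_lLe_l$, then $c=0$ and $\xi=0$.
\end{lemma}
\begin{proof}
The kernel of $\cL$ lies in the span of the $e_l$ (cf. \cite{FS,FP}). Indeed, its radial part is spanned by $\Psi'$, by a Wronskian argument. Since $\Psi^m$ is a positive solution of $-y''+m^2\Lambda y=\tau\Psi^{p-1}y$ and $\tau\geq p$, the form of $\cL$ is nonnegative on functions with $\bar\xi=0$, and there it can vanish only on the span of $e_1,\dots,e_d$.

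If the estimate failed, there would be convergent parameters and $\xi_k$ with $\|\xi_k\|=1$ for which the right hand side tends to $0$. A weak limit lies in the kernel and is orthogonal to it, so it is zero. Then $1=p\int\Psi^{p-1}\xi_k^2+o(1)\to0$, which is absurd. For the last assertion, testing with $e_l$ gives $c_l=0$.
\end{proof}

Let $A_p=\frac{p(p-1)}2$ and $B_p=\frac{p(p-1)(p-2)}6$. The next lemma identifies $\kappa$ with the quartic coefficient of the reduced energy. The positivity of this coefficient is the secondary nondegeneracy proved by Frank and Peteranderl \cite{FP} by means of a series expansion; see also \cite{DE}. In the form \eqref{kappa} the sign is evident.

\begin{lemma}\label{quartic}
Let $\mu=0$ and $w=\sum_{l=1}^d\beta_le_l$. There is a unique $\chi\in H^1$ orthogonal to $e_0,\dots,e_d$ with $\cL\chi=A_p\Psi^{p-2}w^2$, and
\[
\int_\cC\big(2A_p\Psi^{p-2}w^2\chi+B_p\Psi^{p-3}w^4\big)=-\kappa\|w\|^4 .
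\]
\end{lemma}
\begin{proof}
Uniqueness follows from Lemma~\ref{one}. Let $y=\alpha t$ and $\rho=\sech y$. By rotation and homogeneity we may take $w=\Psi\psi$ with $\psi=\rho\theta_1$. Since $\Psi^{p-1}=\frac{n(n-2)}4\alpha^2\rho^2$ and $\alpha^2=\frac{d-1}{n-1}$, we have
\[
\cL(\Psi f)=\frac{4\Psi^p}{n(n-2)}\mathcal Hf,\qquad \mathcal Hf=-\rho^{-n}(\rho^{n-2}f_y)_y-\frac{n-1}{d-1}\rho^{-2}\Delta_\theta f-nf .
\]
Let $Y=\theta_1^2-\frac1d$, so that $-\Delta_\theta Y=2dY$, and let $\delta=\sigma-2n=\frac{2(n-d)}{d-1}$. Direct calculation and \eqref{zeta} give
\[
\mathcal H(\rho^2-2)=(n+2)\rho^2,\quad \mathcal H(\rho^2Y)=\big((n+2)\rho^2+\delta\big)Y,\quad \mathcal H(\zeta Y)=Y .
\]
The equation for $\chi=\Psi f$ reads $\mathcal Hf=\frac{np}2\psi^2$. It is therefore solved by
\[
f=\frac n{2(n-2)}\Big(\psi^2-\frac2d-\delta\zeta Y\Big),
\]
and $\Psi f$ is orthogonal to all $e_l$ by parity.

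Let $M$ denote the mean with respect to $\rho^ndy\,d\theta$, which is a multiple of $\Psi^{p+1}dt\,d\theta$. Then $M(\rho^2)=\frac n{n+1}$ and
\[
M(\psi^2)=\frac{n}{(n+1)d},\quad M(\psi^4)=\frac{3n(n+2)}{(n+1)(n+3)d(d+2)},\quad M(Y^2)=\frac{2(d-1)}{d^2(d+2)} .
\]
The integral in the lemma equals $p(p-1)E\,M(\psi^2f+\frac{p-2}6\psi^4)$, and
\begin{align*}
(n-2)M\Big(\psi^2f+\frac{p-2}6\psi^4\Big)&=\frac{n+3}3M(\psi^4)-\frac ndM(\psi^2)-\frac{n\delta}2M(\rho^2\zeta)M(Y^2)\\
&=-\frac{2n(n-d)}{(n+1)d^2(d+2)}\big(1+(n+1)M(\rho^2\zeta)\big).
\end{align*}
Since $\|w\|^2=pE\,M(\psi^2)$ and $\frac{p-1}p=\frac4{n+2}$, this gives \eqref{kappa}.
\end{proof}

\section{Struwe decomposition with unbounded energy}
\subsection{A Liouville theorem}
We need to classify the bounded solutions that decay at one end of $\cC$. The theorem of \cite{DEL} assumes finite energy, and the results of Ciraolo and Polvara \cite{CP}, which do not, stop short of the Felli-Schneider curve. We adapt the integral identity of \cite{DEL}. The following inequality is essentially contained in that paper; we include a short proof.

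\begin{lemma}\label{sphere}
Let $n>d\geq2$. There is $c>0$ such that every smooth $w>0$ on $\Sp$ satisfies
\[
\Theta:=\int_{\Sp}w^{1-n}\Big(|\nabla^2w|^2-\frac{(\Delta w)^2}{n-1}-\frac{n-d}{n-1}|\nabla w|^2\Big)\geq c\int_{\Sp}w^{-1-n}|\nabla w|^4 .
\]
\end{lemma}
\begin{proof}
Let $k=n-1$ and $D=d-1$. Denote by $Y,I_1,I_2,I_3$ the integrals against $w^{-k}d\theta$ of
\[
(\Delta w)^2-D|\nabla w|^2,\qquad \frac{\nabla^2w(\nabla w,\nabla w)}w,\qquad \frac{|\nabla w|^2\Delta w}w,\qquad \frac{|\nabla w|^4}{w^2}.
\]
Integrating the divergences of $w^{-k-1}|\nabla w|^2\nabla w$ and $w^{-k}(\nabla^2w\nabla w-\Delta w\nabla w)$, we find
\[
2I_1+I_2=(k+1)I_3,\qquad \int w^{-k}\big(|\nabla^2w|^2-|\nabla w|^2\big)=Y+k(I_1-I_2).
\]
Hence $\Theta=\frac{k-1}kY+\frac{k(k+1)}2I_3-\frac{3k}2I_2$. The inequality $\int(\Delta f)^2\geq D\int|\nabla f|^2$, applied with $\nabla f=w^{-k/2}\nabla w$, gives $kI_2\leq Y+\frac{k^2}4I_3$. Therefore
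\[
\Theta\geq-\frac{k+2}{2k}Y+\frac{k(k+4)}8I_3 .
\]
On the other hand, $|\nabla^2w|^2\geq(\Delta w)^2/D$ gives $\Theta\geq\frac{k-D}{kD}Y$. As $k>D$, a convex combination of the two bounds eliminates $Y$.
\end{proof}

\begin{proposition}\label{liouville}
Let $(a,b)\in\mathcal P$, and let $v>0$ be a bounded solution of $Lv=v^p$ on $\cC$ with $v\leq Ce^{\lambda't}$ for some $C,\lambda'>0$. Then $v$ is a translate of $\Psi$.
\end{proposition}
\begin{proof}
In this proof the constants may depend on $v$.

{\bf Step 1.} Behaviour at the two ends.

The Harnack inequality and interior estimates give $v\sim\bar v$ and $|\nabla v|+|\nabla^2v|\lesssim v$. Since $v$ is bounded, $v=L^{-1}(v^p)$. This implies $v\gtrsim e^{-\lambda|t|}$. It also improves a bound $v\lesssim e^{\lambda't}$ to $v\lesssim e^{\min\{p\lambda',\lambda\}t}$ whenever $p\lambda'\neq\lambda$. So $v\lesssim\min\{1,e^{\lambda t}\}$.

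It follows that $\bar v=c_0e^{\lambda t}+O(e^{p\lambda t})$ as $t\to-\infty$, where $c_0=\frac1{2\lambda}\int e^{-\lambda s}\overline{v^p}\,ds>0$. On spherical harmonics of positive degree, $L^{-1}$ is a convolution with a positive kernel bounded by $e^{-m\lambda|t|}/(2m\lambda)$. Since $m\lambda\geq\lambda+\alpha$ and $p\lambda=\lambda+2\alpha$, we get $\|(v-\bar v)(t)\|_{L^2(\Sp)}\lesssim e^{(\lambda+\alpha)t}$. Schauder estimates for $L(v-c_0e^{\lambda t})=v^p$ now show that $v-c_0e^{\lambda t}=O(e^{(\lambda+\alpha)t})$, together with two derivatives.

Thus $w=v^{-(p-1)/2}$ satisfies
\begin{equation}\label{ends}
1\lesssim w\lesssim e^{\alpha|t|},\quad |\nabla w|+|\nabla^2w|\lesssim w,\quad \|w-c_1e^{-\alpha t}\|_{C^2(\{t\leq0\})}<\infty
\end{equation}
for some $c_1>0$.

{\bf Step 2.} A monotone quantity.

The equation becomes $w\Delta w-\frac n2|\nabla w|^2+\frac{n-2}2\alpha^2w^2=\frac2{n-2}$, where $\Delta=\partial_t^2+\Delta_\theta$. Let $g$ be the metric of $\cC$, and put
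\[
\mathsf S=\nabla^2w-\alpha^2w\,dt^2,\qquad \mathsf T=\mathsf S-\tfrac1n(\operatorname{tr}\mathsf S)g .
\]
The gradient of the equation and the Ricci identity give, respectively,
\begin{align*}
w^{-1}\mathsf T\nabla w&=\tfrac1n\nabla\Delta w+\tfrac{n-1}n\alpha^2\nabla w-\alpha^2w_t\partial_t,\\
\dv\mathsf T&=\tfrac{n-1}n\nabla\Delta w+\tfrac1n\alpha^2\nabla w-\alpha^2w_t\partial_t+(d-2)\nabla_\theta w .
\end{align*}
Hence $\dv(w^{1-n}\mathsf T)=\big(d-2-(n-2)\alpha^2\big)w^{1-n}\nabla_\theta w$. Here $d-2-(n-2)\alpha^2\geq-\frac{n-d}{n-1}$.

The field $X=e^{-\alpha t}(\nabla w+\alpha w\partial_t)$ has symmetrized gradient $e^{-\alpha t}\mathsf S$. With $Z=w_{tt}-\alpha^2w-\frac1{n-1}\Delta_\theta w$ we have
\[
\mathsf T:\mathsf S=\tfrac{n-1}nZ^2+2|\nabla_\theta w_t|^2+|\nabla_\theta^2w|^2-\tfrac1{n-1}(\Delta_\theta w)^2 .
\]
The flux of $w^{1-n}\mathsf TX$ through $\{t\}\times\Sp$ is
\[
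\mathcal F(t)=e^{-\alpha t}\int_{\Sp}w^{1-n}\Big(\tfrac{n-1}nZ(w_t+\alpha w)+\nabla_\theta w_t\cdot\nabla_\theta w\Big)d\theta .
\]
By the above identities and Lemma~\ref{sphere},
\begin{equation}\label{mono}
\mathcal F'(t)\geq e^{-\alpha t}\int_{\Sp}\Big(\tfrac{n-1}nw^{1-n}Z^2+c\,w^{-1-n}|\nabla_\theta w|^4\Big)d\theta .
\end{equation}

{\bf Step 3.} Conclusion.

By \eqref{ends} and $n>2$, we have $|\mathcal F(t)|\lesssim e^{-\alpha t}\max_\theta w^{3-n}\to0$ as $t\to+\infty$. For $t\leq0$ the quantities $Z$, $w_t+\alpha w$, $\nabla_\theta w$ and $\nabla_\theta w_t$ are bounded, so $|\mathcal F(t)|\lesssim e^{(n-2)\alpha t}\to0$ as $t\to-\infty$. Now \eqref{mono} shows that $w$ is radial and $w''=\alpha^2w$. Hence $w=c_1e^{-\alpha t}+c_2e^{\alpha t}$, and $c_2>0$ because $w\gtrsim1$. So $v$ is a multiple of a translate of $\Psi$, and the equation forces the multiple to be $1$.
\end{proof}

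\begin{lemma}\label{dich}
Let $(a,b)\in\mathcal P$ and $M>0$. There is $\eta_0>0$ with the following property. If $Lv=v^p$, $0\leq v\leq M$, $H_v\equiv0$ and $\bar v(t_0)\leq\eta_0$ for some $t_0$, then $v$ is zero or a translate of $\Psi$.
\end{lemma}
\begin{proof}
We may assume $v>0$. We claim that, for small $\eta_0$, the inequality $\bar v(t)\leq\eta_0$ implies $|\bar v'(t)|\geq\frac\lambda2\bar v(t)$. Otherwise there are such solutions $v_k$ with $\bar v_k(0)\to0$ and $|\bar v_k'(0)|<\frac\lambda2\bar v_k(0)$. By the Harnack inequality, a subsequence of $v_k/\bar v_k(0)$ converges in $C^1_{loc}$ to some $y\geq0$ with $Ly=0$. By positivity, every spherical harmonic coefficient of $y$ is $O(\bar y)=O(e^{\lambda|t|})$. Those of positive degree are combinations of $e^{\pm\lambda't}$ with $\lambda'>\lambda$, so they vanish. Thus $y$ is radial and $y(0)=1$. Now $H_{v_k}\equiv0$ gives $|y'(0)|=\lambda$, a contradiction.

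After a reflection we may assume $\bar v'(t_0)>0$. By the claim and continuity, $\bar v'\geq\frac\lambda2\bar v$ on $(-\infty,t_0]$. So $v\leq C\bar v\leq Ce^{\lambda t/2}$, and Proposition~\ref{liouville} applies.
\end{proof}

\subsection{The decomposition}
Formula \eqref{ham} requires a residual in $L^2$, so we first regularize.

\begin{lemma}\label{reg}
Let $0\leq v\in H^1$ and $\Gamma(v)\leq1$. Then $\|v\|_{ul}\lesssim1$, and there is $0\leq\tilde v\in H^2$ with
\[
\|\tilde v\|_{C^{1,1/2}(\cC)}\lesssim1,\qquad \|v-\tilde v\|+\|L\tilde v-\tilde v^p\|_{L^2}\lesssim\Gamma(v).
\]
\end{lemma}
\begin{proof}
The first bound follows by the blow-up method of Gidas and Spruck. Suppose that $\|v_k\|_{ul}\to\infty$ along a sequence with convergent parameters. Then there are $r_k\to0$ such that
\[
r_k^{n-d}\max_{x\in\cC}\int_{B_{r_k}(x)}v_k^{p+1}=1 .
\]
Let $x_k$ be a maximum point and $y_k=r_k^{2/(p-1)}v_k(\exp_{x_k}(r_k\,\cdot))$. These functions are bounded in $L^{p+1}_{loc}(\bbr^d)$. In the rescaled metrics they solve $-\Delta y_k+r_k^2\Lambda y_k=y_k^p$ up to an error $O(r_k^{(n-d)/2})$ in $H^{-1}_{loc}$. By the Caccioppoli inequality they are bounded in $H^1_{loc}$. Since $p$ is subcritical, a subsequence converges to a solution $y\geq0$ of $-\Delta y=y^p$ on $\bbr^d$ with $\int_{B_1}y^{p+1}=1$, and $y\in C^2$ by elliptic regularity. But this equation has no nontrivial nonnegative solution for $d\geq3$ and $1<p<\frac{d+2}{d-2}$ \cite{GS}. For $d=2$ it has none because nonnegative superharmonic functions are constant.

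Now let $v_0=v$ and $v_{i+1}=L^{-1}(v_i^p)$. The operator $L^{-1}$ is bounded from $L^r_{ul}$ to $L^s_{ul}$ if $0\leq\frac1r-\frac1s<\frac2d$. So $\|v_i\|_{r_i,ul}\leq C_i$, where $r_0=p+1$ and $\frac1{r_{i+1}}=\max\{0,\frac1{r_i}-\frac1d+\frac1n\}$. By \eqref{mult},
\[
\Gamma(v_{i+1})=\|L^{-1}(v_i^p-v_{i+1}^p)\|\leq C_i\|v_i-v_{i+1}\|=C_i\Gamma(v_i).
\]
We have $r_i=\infty$ for some $i=i(d,\mathcal K)$. Then $\tilde v=v_{i+1}$ has the required properties, because $L\tilde v-\tilde v^p=v_i^p-v_{i+1}^p$.
\end{proof}

\begin{proposition}\label{struwe}
Let $(a_k,b_k)\in\mathcal K$, let $v_k$ satisfy \eqref{window} with $\nu=\nu_k$, and assume that $\sqrt{\nu_k}\,\Gamma(v_k)\to0$. Then, along a subsequence, there are integers $1\leq N_k\leq(1+o(1))\nu_k$ and points $s_1<\dots<s_{N_k}$, depending on $k$, such that $U_k=\sum_j\Psi(\cdot-s_j)$ satisfies
\[
\min_j(s_{j+1}-s_j)\to\infty,\quad \|v_k-U_k\|_{ul}\to0,\quad \langle v_k-U_k,\Psi'(\cdot-s_j)\rangle=0\ \text{ for all }j .
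\]
\end{proposition}
\begin{proof}
We may assume that the parameters converge.

{\bf Step 1.} Local limits.

Let $\tilde v_k$ be given by Lemma~\ref{reg}, and let $\psi_k(t)$ be its spherical mean. By \eqref{ham},
\[
\sup_t|H_{\tilde v_k}(t)|\lesssim\Gamma(v_k)\|\tilde v_k\|\lesssim\sqrt{\nu_k}\,\Gamma(v_k)\to0 .
\]
So every sequence of translates of $\tilde v_k$ has a subsequence converging in $C^1_{loc}$ to a nonnegative solution with zero Hamiltonian, bounded by a fixed $M$. Let $\eta_0$ be given by Lemma~\ref{dich} for the limiting parameters. Choose $T$ with $\Psi(T)\leq\eta_0/4$, and put $\omega_k(t)=\min_{[t-T,t+T]}\psi_k$.

Suppose that $\omega_k(t_k)=\eta_0/2$ along a subsequence. A limit $v$ of $\tilde v_k(\cdot+t_k)$ then has $\min_{[-T,T]}\bar v=\eta_0/2$. By Lemma~\ref{dich} it is zero or a bubble, so this minimum is at most $\Psi(T)$, a contradiction. As $\omega_k$ is continuous and vanishes at infinity, we conclude that $\omega_k<\eta_0/2$ on $\bbr$ for large $k$. By Lemma~\ref{dich} again, every local limit is zero or a bubble.

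{\bf Step 2.} The centres.

Let $\{s_j^0\}$ be a maximal $1$-separated subset of $\{t\mid\psi_k'(t)=0,\ \psi_k(t)\geq\Psi(0)/2\}$. It is finite; let $N_k$ be its cardinality and $U_k^0=\sum_j\Psi(\cdot-s^0_j)$. Every local limit centred at such points equals $\Psi$. Since $\Psi$ has only one critical point, the least gap between the $s^0_j$ tends to infinity. Every local limit centred at points whose distance to $\{s_j^0\}$ tends to infinity is zero, by maximality. Hence $\|\tilde v_k-U_k^0\|_{L^\infty}\to0$, and so $\|v_k-U_k^0\|_{ul}\to0$.

If $N_k=0$, then \eqref{mult} gives $\|v_k\|\leq\Gamma(v_k)+o(1)\|v_k\|$, contrary to \eqref{window}. So $N_k\geq1$. Moreover,
\[
N_k(E-o(1))\leq\int_\cC v_k^{p+1}\leq\|v_k\|^2+\Gamma(v_k)\|v_k\|\leq(\nu_k+\tfrac12)E+o(1).
\]
As $N_k$ and $\nu_k$ are integers, this implies $N_k\leq(1+o(1))\nu_k$.

{\bf Step 3.} Orthogonality.

On the cube $\max_j|s_j-s_j^0|\leq1$ we have, uniformly in $j$,
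\[
\langle v_k-U_k,\Psi'(\cdot-s_j)\rangle=G(s_j-s_j^0)+o(1),\qquad G(r)=\int_\cC\Psi(t+r)(\Psi^p)'(t).
\]
Since $\Psi$ is even and strictly decreasing in $|t|$, $G(r)$ has the sign of $r$. The Poincar\'e-Miranda theorem gives a point of the cube where all these inner products vanish. At this point $\max_j|s_j-s_j^0|\to0$, so the conclusions of Step~2 persist.
\end{proof}

\section{Setting of the problem}
Let $N\geq1$, $s_1<\dots<s_N$ and $\beta=(\beta_1,\dots,\beta_N)\in(\bbr^d)^N$. Put $R=\min_j(s_{j+1}-s_j)$, with $R=\infty$ if $N=1$. For a finite sequence $y$ of vectors, $|y|_r$ is the $\ell^r$ norm of $(|y_j|)_j$. From now on $R$ is large and $|\beta|_\infty$ is small, depending only on $d$ and $\mathcal K$. The symbol $o(1)$ denotes a quantity that tends to zero with $R^{-1}+|\beta|_\infty$, \emph{uniformly in $N$, in $j$ and in $(a,b)\in\mathcal K$}.

We write $\Psi_j=\Psi(\cdot-s_j)$, $U=\sum_j\Psi_j$, $U_j=U-\Psi_j$ and
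\[
Q_j=e^{-\lambda(s_{j+1}-s_j)},\qquad t_j=\tfrac12(s_j+s_{j+1}),\qquad \cB_j=\{t_{j-1}\leq t\leq t_j\}\subset\cC,
\]
with $Q_0=Q_N=0$, $t_0=-\infty$ and $t_N=+\infty$. Call a positive sequence $\omega$ \emph{slowly varying} if $\omega_{j\pm1}\leq16\omega_j$. On $\cB_j$ we have $\Psi_i\lesssim e^{-\lambda R(|i-j|-1)}\Psi_j$ for $i\neq j$. For such $\omega$ and $1\leq r\leq p$, summing geometric series gives, on $\cB_j$,
\begin{equation}\label{cell}
U\sim\Psi_j,\quad U_j\sim Q_je^{\lambda(t-s_j)}+Q_{j-1}e^{-\lambda(t-s_j)},\quad \sum_i\omega_i\Psi_i^r\lesssim\omega_jU^r .
\end{equation}

Let $q=\frac{p+1}2$ and $[\phi]_j=\sup_{\cB_j}|\phi|/U$. Let $X$ be the Banach space of continuous functions with finite norm $\max_j[\phi]_j$. Since $L^{-1}(\Psi^q)\lesssim\Psi$, \eqref{cell} yields
\begin{equation}\label{green}
|g|\leq\omega_jU^q\text{ on }\cB_j\text{ for all }j\quad\Longrightarrow\quad[L^{-1}g]_j\lesssim\omega_j\text{ for all }j .
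\end{equation}
The error $\cR=U^p-\sum_j\Psi_j^p$ satisfies $0\leq\cR\lesssim U^{p-1}U_j$ on $\cB_j$. By \eqref{Fprop},
\begin{equation}\label{neck}
Q_j^2\int_{s_j}^{t_j}e^{-2(p-2)\lambda(t-s_j)}dt\sim F(Q_j)^2\qquad(1\leq j<N).
\end{equation}
Together with \eqref{cell}, this gives
\begin{equation}\label{error}
\cR\leq o(1)U^q,\qquad \|\cR\|_{L^2}^2\lesssim\sum_{j=1}^{N-1}F(Q_j)^2 .
\end{equation}

Finally, let $e_{j,l}=e_l(\cdot-s_j)$. For $y\in(\bbr^{d+1})^N$ we write $e[y]=\sum_{j,l}y_{j,l}e_{j,l}$. For $\phi$ in $H^1$ or $X$ we write $P\phi=(\int_\cC\phi\,Le_{j,l})_{j,l}$.

\subsection{The linear theory}
Let $\Pi$ be the orthogonal projection of $H^1$ onto the span of the $e_{j,l}$, and $\Pi^\perp=1-\Pi$. The operator $\cA\xi=\xi-pL^{-1}(U^{p-1}\xi)$ is self-adjoint on $H^1$.

\begin{lemma}\label{linH}
The following estimates hold.
\begin{enumerate}
\item[$(i)$] $\|e[y]\|=(1+o(1))|y|_2$ and $\|\Pi\phi\|=(1+o(1))|P\phi|_2$.
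\item[$(ii)$] $\|\Pi\cA\Pi^\perp\|=\|\Pi^\perp\cA\Pi\|=o(1)$.
\item[$(iii)$] $\|\xi\|\lesssim\|\Pi^\perp\cA\xi\|$ if $\xi\in H^1$ and $P\xi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i\neq j$ we have $|\langle e_{i,k},e_{j,l}\rangle|\lesssim e^{-\lambda R|i-j|}$. By the Schur test, the Gram matrix differs from the identity by $o(1)$ in operator norm. This is $(i)$.

By considering $|t-s_j|\leq R/2$ and $|t-s_j|>R/2$ separately, we see that $|(U^{p-1}-\Psi_j^{p-1})e_{j,l}|\leq o(1)\Psi_j^{1/2}$. Also $\|\sum_j|y_j|\Psi_j^{1/2}\|_{L^2}\lesssim|y|_2$. As $L^{-1}(\Psi_j^{p-1}e_{j,l})$ is a multiple of $e_{j,l}$, we obtain $\|\Pi^\perp\cA e[y]\|\leq o(1)|y|_2$. This proves $(ii)$.

For $(iii)$, take a partition of unity $\chi_j(t)$ with $|\chi_j'|+|\chi_j''|\lesssim1/R$ such that $\chi_j$ is supported within distance $R/4$ of $\cB_j$. Then $\chi_j=1$ for $|t-s_j|\leq R/4$, and
\[
(L-p\Psi_j^{p-1})(\chi_j\xi)=\chi_jL\cA\xi-2\chi_j'\xi_t-\chi_j''\xi+p(U^{p-1}-\Psi_j^{p-1})\chi_j\xi .
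\]
The last three terms have coefficients $o(1)$. Since $P\xi=0$, we also have $|\langle\chi_j\xi,e_{j,l}\rangle|\leq o(1)\int\Psi_j|\xi|$. The supports have bounded overlap, so $\|\xi\|^2\lesssim\sum_j\|\chi_j\xi\|^2$ and, by duality, $\sum_j\|\chi_jg\|_{H^{-1}}^2\lesssim\|g\|_{H^{-1}}^2$. We apply Lemma~\ref{one} to each $\chi_j\xi$ and add the squares. This gives $\|\xi\|\lesssim\|\cA\xi\|+o(1)\|\xi\|$, and $(iii)$ follows from $(ii)$.
\end{proof}

\begin{lemma}\label{linX}
There is $\ve_0=\ve_0(d,\mathcal K)>0$ with the following property. Let $\mathcal V$ be continuous with $|\mathcal V-pU^{p-1}|\leq\ve_0U^{p-1}$, and let $\omega$ be slowly varying. Assume that $|g|\leq\omega_jU^q$ on $\cB_j$ and $|y_j|\leq\omega_j$ for all $j$. Then the problem
\[
L\phi-\mathcal V\phi=g+Le[c],\qquad P\phi=y
\]
has a unique solution $(\phi,c)\in X\times(\bbr^{d+1})^N$, and $[\phi]_j+|c_j|\lesssim\omega_j$ for all $j$.
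\end{lemma}
\begin{proof}
Suppose that the a priori estimate fails. Then there is a sequence of solutions, with $R\to\infty$, $\ve_0\to0$ and convergent parameters, for which
\[
\max_j\frac{[\phi]_j+|c_j|}{\omega_j}=1,\qquad |g|\leq o(1)\omega_jU^q\text{ on }\cB_j,\qquad |y_j|\leq o(1)\omega_j .
\]
Choose any index $j$ for each term of the sequence. Along a subsequence, $\phi(\cdot+s_j)/\omega_j\to\hat\phi$ locally uniformly and $c_j/\omega_j\to\hat c$. The limit satisfies $|\hat\phi|\leq\Psi$ and $\cL\hat\phi=\sum_l\hat c_lLe_l$, so $\hat\phi\in H^1$. On $\cB_i$ we have $|\phi|/\omega_j\lesssim16^{|i-j|}\lesssim e^{\lambda|t-s_j|/2}$. So dominated convergence gives $\langle\hat\phi,e_l\rangle=0$ for all $l$. By Lemma~\ref{one}, $\hat\phi=0$ and $\hat c=0$.

Since $j$ was arbitrary, $c_j=o(\omega_j)$, and $\phi=o(\omega_j)$ at bounded distance from $s_j$, uniformly in $j$. On the rest of $\cB_j$ the factor $U^{p-q}$ is small. Hence $|L\phi|\leq o(1)\omega_jU^q$ on $\cB_j$, and \eqref{green} gives $[\phi]_j=o(\omega_j)$. This contradicts the normalization.

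For existence, let $K\phi=L^{-1}(\mathcal V\phi)$. It maps a bounded sequence of $X$ to a bounded sequence having a locally uniformly convergent subsequence. By \eqref{green} and $q<p$, it maps such a subsequence to a convergent sequence of $X$. So $K^2$ is compact, and $1-K$ is Fredholm of index zero. The same is then true of $(\phi,c)\mapsto(\phi-K\phi-e[c],P\phi)$. This map is injective by the estimate, hence bijective.
\end{proof}

\subsection{The projected problem}
We split an element of $(\bbr^{d+1})^N$ as $(c,z)$, where $c_j\in\bbr$ corresponds to $l=0$ and $z_j\in\bbr^d$ to $l\geq1$.

\begin{proposition}\label{reduction}
There is $\ve_1=\ve_1(d,\mathcal K)\in(0,\frac12)$ such that the problem
\begin{equation}\label{proj}
LV-V^p=Le[(c,z)],\qquad P(V-U)=(0,\beta),\qquad |V-U|\leq\ve_1U
\end{equation}
has a unique solution $(V,c,z)$. It satisfies $V\in H^2$ and
\begin{gather}
|V-U|+|\nabla(V-U)|\leq o(1)U,\label{point}\\
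\Gamma(V)=(1+o(1))|(c,z)|_2,\label{GV}\\
\|V-U\|\leq(1+o(1))|\beta|_2+C\Big(\sum_jF(Q_j)^2\Big)^{\frac12}.\label{VU}
\end{gather}
Moreover, $V$ depends continuously on $(s_j)$ in $C^1_{loc}$. If $\beta=0$, then $V$ is radial and $z=0$.
\end{proposition}
\begin{proof}
For $\phi=V-U$ the equation reads
\[
L\phi-pU^{p-1}\phi=\cR+\mathcal N(\phi)+Le[(c,z)],\quad \mathcal N(\phi)=(U+\phi)^p-U^p-pU^{p-1}\phi .
\]
On the ball of radius $\ve_1$ in $X$ we have $|\mathcal N(\phi)-\mathcal N(\phi')|\lesssim\ve_1\|\phi-\phi'\|_XU^p$. By Lemma~\ref{linX} with constant $\omega$ and by \eqref{error}, the contraction principle gives a unique solution in this ball if $\ve_1$ is small, and $\|\phi\|_X+|(c,z)|_\infty=o(1)$. Then $|L\phi|\leq o(1)U$, and elliptic estimates give $V\in H^2$ and \eqref{point}. Continuity follows from uniqueness and local compactness. The assertion for $\beta=0$ follows from uniqueness and the invariance under $O(d)$.

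Since $\mathcal D(V)=e[(c,z)]$, Lemma~\ref{linH} gives \eqref{GV}. It also gives $\|\Pi\phi\|=(1+o(1))|\beta|_2$ and, as $|\mathcal N(\phi)|\leq o(1)|\phi|$,
\[
\|\Pi^\perp\phi\|\lesssim\|\Pi^\perp\cA\phi\|+o(1)\|\phi\|\lesssim\|\cR\|_{L^2}+o(1)\|\phi\| .
\]
With \eqref{error}, this proves \eqref{VU}.
\end{proof}

\section{Estimates of $Q$ and of the energy}
\begin{proposition}\label{Q}
The solution of \eqref{proj} satisfies $H_V(t_j)\sim Q_j$ for $1\leq j<N$. In particular $H_V(t_j)>0$, and $\max_jQ_j\lesssim\sqrt N\,\Gamma(V)$.
\end{proposition}
\begin{proof}
At $t_j$ the derivatives of $\Psi_j$ and $\Psi_{j+1}$ cancel, and the other bubbles contribute $O(e^{-\lambda R}U)$. Hence $U'(t_j)=o(1)U(t_j)$. By \eqref{point},
\[
H_V(t_j)=(1+o(1))|\Sp|\Lambda U(t_j)^2\sim Q_j .
\]
By \eqref{ham} and \eqref{GV}, $|H_V(t_j)|\lesssim|(c,z)|_1\lesssim\sqrt N\,\Gamma(V)$.
\end{proof}

Let $I(v)=\frac12\|v\|^2-\frac1{p+1}\int_\cC|v|^{p+1}$. We shall use the identity
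\begin{equation}\label{nehari}
\tfrac{p-1}2\|v\|^2=(p+1)I(v)-I'(v)v .
\end{equation}

\begin{proposition}\label{energy}
Let $\Sigma=\sum_j\int_{\cB_j}\Psi_j^pU_j$. Then $\Sigma\sim\sum_jQ_j$, and every $0\leq v\in H^1$ with $\|v\|_{ul}\lesssim1$ satisfies
\[
\|v\|^2=NE-\Big(\frac{p+1}{p-1}+o(1)\Big)\Sigma+O\big(\Gamma(v)\|v\|+\|v-U\|^2\big).
\]
\end{proposition}
\begin{proof}
The first claim follows from \eqref{cell}. On $\cB_j$ we have
\begin{align*}
\sum_i\Psi_i^pU_i&=\Psi_j^pU_j+O(\Psi_jU_j^p),\\
U^{p+1}-\sum_i\Psi_i^{p+1}&=(p+1)\Psi_j^pU_j+O(\Psi_j^{p-1}U_j^2).
\end{align*}
Both errors are $\lesssim(Q_{j-1}+Q_j)\Psi_j^{p-1}(U_j/\Psi_j)^{\min\{1,p-1\}}$. The quotient $U_j/\Psi_j$ is bounded on $\cB_j$, and is $o(1)$ at bounded distance from $s_j$. So the errors contribute $o(\Sigma)$ in total. As $\|U\|^2=NE+\int\sum_i\Psi_i^pU_i$, we get $I(U)=NI(\Psi)-(\frac12+o(1))\Sigma$.

By Taylor's formula and \eqref{mult},
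\[
I(v)=I(U)-\int_\cC\cR(v-U)+O(\|v-U\|^2).
\]
Since $\|\cR\|_{L^2}^2=o(\Sigma)$ by \eqref{error} and \eqref{Fprop}, the claim follows from \eqref{nehari}.
\end{proof}

\section{Estimate of $\beta$ and proof of $(a)$ of Theorem~\ref{main}}
Let $\beta\neq0$, let $(V,c,z)$ solve \eqref{proj}, and let $(V_0,c^0,0)$ be the radial solution with the same centres. For a sequence $y$ put $y_j^*=\max_i2^{-|i-j|}|y_i|$. Then $|y^*|_r\lesssim|y|_r$ for $r=2,4$, and $(\beta_j^*)^k$ is slowly varying for $1\leq k\leq4$.

By Lemma~\ref{linX}, the problem
\begin{equation}\label{phi1}
L\phi_1-pV_0^{p-1}\phi_1=Le[(c^1,z^1)],\qquad P\phi_1=(0,\beta)
\end{equation}
has a unique solution. The projection of $\phi_1$ onto spherical harmonics of degree one solves the same problem, with multipliers $(0,z^1)$. Hence $\phi_1=\sum_l\varphi_l(t)\theta_l$ and $c^1=0$. Let $\phi_2=V-V_0-\phi_1$, and let $\phi_3$ be the part of $\phi_2$ that is odd in $\theta$.

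\begin{lemma}\label{expand}
We have $[\phi_k]_j\lesssim(\beta_j^*)^k$ for $k=1,2,3$. Moreover,
\[
c_j-c_j^0=o(1)(\beta_j^*)^2,\qquad (z_j-z_j^1)\cdot\beta_j=\kappa|\beta_j|^4+o(1)\big((\beta_j^*)^4+\mu(\beta_j^*)^2\big).
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{linX} to $\phi_1$, and to $V-V_0$ with the potential $\mathcal V=p\int_0^1(V_0+r(V-V_0))^{p-1}dr$. This gives $[\phi_1]_j+[V-V_0]_j\lesssim\beta_j^*$. Next,
\[
L\phi_2-pV_0^{p-1}\phi_2=g+Le[(c-c^0,z-z^1)],\qquad P\phi_2=0,
\]
where $g=V^p-V_0^p-pV_0^{p-1}(V-V_0)=O((\beta_j^*)^2U^p)$ on $\cB_j$. So $[\phi_2]_j+|c_j-c_j^0|\lesssim(\beta_j^*)^2$. By Taylor's formula, on $\cB_j$,
\[
g=A_pV_0^{p-2}(\phi_1^2+2\phi_1\phi_2)+B_pV_0^{p-3}\phi_1^3+O((\beta_j^*)^4U^p).
\]
Taking odd parts, we get $P\phi_3=0$ and
\begin{align*}
L\phi_3-pV_0^{p-1}\phi_3={}&2A_pV_0^{p-2}\phi_1(\phi_2-\phi_3)+B_pV_0^{p-3}\phi_1^3\\
&+O((\beta_j^*)^4U^p)+Le[(0,z-z^1)] .
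\end{align*}
Hence $[\phi_3]_j+|z_j-z_j^1|\lesssim(\beta_j^*)^3$.

It suffices to prove the two remaining claims along a subsequence of an arbitrary sequence of configurations and indices $j$ with $R^{-1}+|\beta|_\infty\to0$. We may assume that the parameters converge, that $\phi_k(\cdot+s_j)/(\beta_j^*)^k\to\hat\phi_k$ locally uniformly, and that
\[
\beta_j/\beta_j^*\to\hat\beta,\qquad (c_j-c_j^0)/(\beta_j^*)^2\to\hat c,\qquad (z_j-z_j^1)/(\beta_j^*)^3\to\hat z .
\]
As in the proof of Lemma~\ref{linX}, $\hat\phi_k\in H^1$, and the equations and the constraints pass to the limit. By Lemma~\ref{one}, $\hat\phi_1=w:=\sum_{l\geq1}\hat\beta_le_l$. The function $\hat\phi_2$ is orthogonal to all $e_l$, and
\begin{align*}
\cL\hat\phi_2&=A_p\Psi^{p-2}w^2+\hat cLe_0,\\
\cL\hat\phi_3&=2A_p\Psi^{p-2}w\hat\phi_2+B_p\Psi^{p-3}w^3+\sum_{l\geq1}\hat z_lLe_l .
\end{align*}
Testing the first equation with $e_0$, which is odd in $t$, gives $\hat c=0$. If the limit of $\mu$ is positive, the last claim is trivial, because $(\beta_j^*)^4=o(1)\mu(\beta_j^*)^2$. If it is zero, then $\cL w=0$. We test the second equation with $w$, and Lemma~\ref{quartic} gives $\hat z\cdot\hat\beta=\kappa|\hat\beta|^4$.
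\end{proof}

No error term involving the $Q_j$ appears in the next estimate. This is where the sign of the Hamiltonian is used.

\begin{proposition}\label{beta}
We have $\mu|\beta|_2^2+\kappa|\beta|_4^4\leq(1+o(1))\Gamma(V)|\beta|_2$.
\end{proposition}
\begin{proof}
{\bf Step 1.} The linear part.

Let $f_0=LV_0-V_0^p$ and $h=H_{V_0}/|\Sp|$. Then
\[
V_0''=\Lambda V_0-V_0^p-f_0,\qquad V_0'^2=\Lambda V_0^2-\tfrac2{p+1}V_0^{p+1}-h .
\]
Therefore $Y=V_0^m$ satisfies
\begin{equation}\label{super}
\frac{-Y''+m^2\Lambda Y}Y=\tau V_0^{p-1}+m\frac{f_0}{V_0}+m(m-1)\frac h{V_0^2}.
\end{equation}
Put $\omega=(c^0)^*$. By \eqref{cell}, $|f_0|\lesssim\omega_jU^p$ on $\cB_j$, and so $|h'|\lesssim\omega_j\Psi_j^{p+1}$ there. By Proposition~\ref{Q} and \eqref{ham}, $h(t_j)\geq0$ for $0\leq j\leq N$. We integrate $h'$ from $t_j$ if $t\geq s_j$, and from $t_{j-1}$ if $t\leq s_j$. This gives $h\geq-C\omega_jU^{p+1}$ on $\cB_j$. So the right hand side of \eqref{super} is at least $\tau V_0^{p-1}-C\omega_jU^{p-1}$ on $\cB_j$.

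Since $Y>0$ and $Y''/Y$ is bounded, $\int\varphi'^2\geq-\int(Y''/Y)\varphi^2$ for all $\varphi\in H^1(\bbr)$. We apply this to each $\varphi_l$ and recall that $m^2\Lambda=\Lambda+d-1$. The result is
\[
\|\phi_1\|^2\geq\tau\int_\cC V_0^{p-1}\phi_1^2-C\sum_j\omega_j(\beta_j^*)^2 .
\]
Now test \eqref{phi1} with $\phi_1$. As $\|\phi_1\|\geq(1-o(1))|\beta|_2$ by Lemma~\ref{linH}, we obtain
\begin{equation}\label{linpart}
\sum_jz_j^1\cdot\beta_j=\|\phi_1\|^2-p\int_\cC V_0^{p-1}\phi_1^2\geq(1-o(1))\mu|\beta|_2^2-C|c^0|_2|\beta|_4^2 .
\end{equation}

{\bf Step 2.} Conclusion.

By Lemma~\ref{expand}, $|c^0|_2\leq|c|_2+o(1)|\beta|_4^2$. Also $|\beta|_4^2\leq|\beta|_\infty|\beta|_2$. Summing the last formula of Lemma~\ref{expand} over $j$ and adding \eqref{linpart}, we find
\[
\sum_jz_j\cdot\beta_j\geq(1-o(1))\big(\mu|\beta|_2^2+\kappa|\beta|_4^4\big)-o(1)|c|_2|\beta|_2 .
\]
The Cauchy-Schwarz inequality and \eqref{GV} finish the proof.
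\end{proof}

\noindent\textbf{Proof of $(a)$ of Theorem~\ref{main}:}
Let $v$ correspond to $u$, and put $x=\sqrt\nu\,\Gamma$. By taking $\nu$ distant bubbles we always have
\begin{equation}\label{trivial}
\dist(u,\cM_\nu)\leq\|u\|+\sqrt{\nu E}\lesssim\sqrt\nu .
\end{equation}
This proves all assertions when $x\geq\delta$, for any fixed $\delta>0$, because then $\Gamma+\sqrt{\nu-1}F(x)\geq c(\delta)\sqrt\nu$.

So we may assume that $x$ is as small as we wish. Proposition~\ref{struwe} provides a chain $U$ of $N\leq(1+o(1))\nu$ bubbles with $P(v-U)=(0,\beta)$ and
\[
R^{-1}+\|v-U\|_{ul}+|\beta|_\infty=o(1)\qquad\text{as }x\to0 .
\]
Let $V$ solve \eqref{proj} with these data, and let $\xi=v-V$. Then $P\xi=0$ and
\[
\cA\xi=\mathcal D(v)-\mathcal D(V)+L^{-1}(g\xi),\qquad g=p\int_0^1\big((V+r\xi)^{p-1}-U^{p-1}\big)dr .
\]
Here $\|g\|_{n/2,ul}=o(1)$, so the last term has norm $o(1)\|\xi\|$ by \eqref{mult}. Moreover, $\mathcal D(V)$ lies in the range of $\Pi$. We apply $\Pi^\perp$ and then $\Pi$, and use Lemma~\ref{linH}. This gives
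\[
\|\xi\|\lesssim\Gamma,\qquad \Gamma(V)\leq(1+o(1))\Gamma .
\]

By Proposition~\ref{Q}, $Q_j\lesssim x$. By Proposition~\ref{beta} and $|\beta|_4^4\geq|\beta|_2^4/N$,
\[
\mu|\beta|_2+\frac\kappa\nu|\beta|_2^3\leq(1+o(1))\Gamma,\qquad\text{so}\qquad|\beta|_2\leq(1+o(1))\Phi_\nu(\Gamma).
\]
For small $x$ we have $N-1\leq2(\nu-1)$. Thus \eqref{VU} yields
\begin{equation}\label{final}
\|v-U\|\leq(1+o(1))\Phi_\nu(\Gamma)+C\Gamma+C\sqrt{\nu-1}\,F(x),
\end{equation}
which proves \eqref{mainest}.

It remains to compare $N$ with $\nu$. By \eqref{final}, $\|v-U\|^2\lesssim(\nu x)^{2/3}+\nu x$. Proposition~\ref{energy} and \eqref{window} then give
\[
|N-\nu|\leq\tfrac12+C\big((\nu x)^{2/3}+\nu x\big).
\]
Hence $N=\nu$ if $\nu x=\nu^{3/2}\Gamma$ is small, and $|N-\nu|\lesssim\nu x$ in all cases. Deleting $N-\nu$ bubbles from $U$, or adding $\nu-N$ distant ones, changes $U$ by $O(|N-\nu|^{1/2})$ in norm. This proves the assertions about $\cM_\nu$.
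\hfill$\Box$

\section{Optimal examples and proof of $(b)$ of Theorem~\ref{main}}
We use the following elementary fact. Take finitely many nonnegative functions in $H^1$, each bounded by a multiple of $\Psi$, and add translates of them. As the mutual distances tend to infinity, the quantities $\|v\|^2$, $\|v-\bar v\|^2$ and $\Gamma(v)^2$ of the sum converge to the sums of the corresponding quantities.

\subsection{The example $u_1$}
Let $N=1$, $s_1=0$ and $\beta=(r,0,\dots,0)$ with $r>0$ small. Then $V_0=\Psi$, $\phi_1=re_1$ and $z^1=\mu\beta$. By uniqueness, $V$ is even in $t$ and in $\theta_2,\dots,\theta_d$. So $c=0$ and $z$ is parallel to $\beta$. Lemma~\ref{expand} and the constraint in \eqref{proj} give
\begin{equation}\label{ex1}
\Gamma(V)=|z|=(1+o(1))(\mu r+\kappa r^3),\qquad \|V-\bar V\|\geq r .
\end{equation}
Let $\phi=V-\Psi=re_1+O(r^2\Psi)$. Then $I'(V)V=I'(V)\phi=z\cdot\beta$, and
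\begin{align*}
I(V)-I(\Psi)-\tfrac12I'(V)\phi&=\int_\cC\Big(\frac{V^p+\Psi^p}2\phi-\frac{V^{p+1}-\Psi^{p+1}}{p+1}\Big)\\
&=\frac{p(p-1)}{12}\int_\cC\Psi^{p-2}\phi^3+O(r^4)=O(r^4),
\end{align*}
because $e_1$ is odd in $\theta$. By \eqref{nehari}, $|\|V\|^2-E|\lesssim r\,\Gamma(V)$.

Now let $\sqrt\nu\,\gamma$ be small and take $r=(1-\frac\eta2)\Phi_\nu(\gamma)/\sqrt\nu$. Then $r\lesssim\gamma^{1/3}$ is small. By \eqref{ex1},
\[
\sqrt\nu\,\Gamma(V)\leq(1+o(1))(1-\tfrac\eta2)\gamma<\gamma,\qquad \nu\big|\|V\|^2-E\big|\leq Cr\sqrt\nu\,\gamma<\tfrac12E .
\]
Let $u_1$ correspond to the sum of $\nu$ sufficiently distant translates of $V$. It satisfies \eqref{window} and $\Gamma(u_1)\leq\gamma$. Its distance to the space of radial functions, which contains $\cM\cup\cM_\nu^+$, is at least $(1-\eta)\Phi_\nu(\gamma)$.

\subsection{The example $u_2$}
For $\nu=1$ we may take $u_2=W$, so let $\nu\geq2$.

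\begin{lemma}\label{chain}
For small $x>0$ there is a solution $V$ of \eqref{proj} with $N=\nu$ and $\beta=0$ such that
\[
Q_j\sim h_j:=\frac x\nu\min\{j,\nu-j\},\qquad \Gamma(V)\lesssim\frac x{\sqrt\nu}.
\]
\end{lemma}
\begin{proof}
Fix $s_1=0$ and regard $Q_1,\dots,Q_{\nu-1}$ as the variables. By Proposition~\ref{Q}, $C_0^{-1}Q_j\leq H_V(t_j)\leq C_0Q_j$. So the continuous function $H_V(t_j)-h_j$ has opposite signs on the two $j$-th faces of the box $\prod_j[h_j/C_0,C_0h_j]$. By the Poincar\'e-Miranda theorem, there is a point of the box at which $H_V(t_j)=h_j$ for all $j$.

By \eqref{ham},
\[
h_j-h_{j-1}=\sum_iM_{ji}c_i,\qquad M_{ji}=2\int_{\cB_j}V_t\,Le_{i,0},\qquad 1\leq j\leq\nu .
\]
Here $M_{jj}=2\|\Psi'\|+o(1)$, and $|M_{ji}|\lesssim e^{-\lambda R|i-j|/2}$ for $i\neq j$. By the Schur test, $|c|_2^2\lesssim\sum_j(h_j-h_{j-1})^2\leq x^2/\nu$. Now use \eqref{GV}.
\end{proof}

Take $x=c_1\sqrt\nu\,\gamma$, with $c_1=c_1(d,\mathcal K)$ so small that $\Gamma(V)<\gamma$. We have $\Sigma\sim\nu x$ and, by \eqref{VU}, $\|V-U\|^2=o(\Sigma)$. So Proposition~\ref{energy} gives
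\[
\|V\|^2=\nu E-\Big(\frac{p+1}{p-1}+o(1)\Big)\Sigma+O(x).
\]
Choose $\varsigma$ very close to $1$ with $\|\varsigma V\|^2/E\notin\frac12+\mathbb Z$. Let $k$ be the integer with $|\|\varsigma V\|^2+kE-\nu E|<E/2$. Then
\begin{equation}\label{k}
k\geq0,\qquad k+1\gtrsim\nu x .
\end{equation}
Let $v$ be the sum of $\varsigma V$ and $k$ bubbles far from the $s_j$ and from each other, and let $u_2$ correspond to $v$. Then $u_2$ satisfies \eqref{window} and $\Gamma(u_2)\leq\gamma$. The $H^1$ norm of $v-V$ on $\{s_1-1\leq t\leq s_\nu+1\}$ can be made as small as we like, given $\nu$ and $x$. The $\nu+k$ points consisting of the $s_j$ and the positions of the added bubbles will be called the centres of $v$.

\begin{proposition}\label{lower}
We have $\dist(u_2,\cM\cup\cM_\nu^+)\gtrsim\sqrt\nu\,F(x)$. If $k\geq1$, then $\dist(u_2,\cM_\nu^+)\gtrsim\sqrt{\nu x}$.
\end{proposition}
\begin{proof}
Let $\Xi=\sum_i\alpha_i\Psi(\cdot-r_i)$ correspond to an element of $\cM\cup\cM_\nu^+$. The functions $v$, $V$ and $\Xi$ are radial, so $H^1$ norms control sup norms.

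{\bf Step 1.} Counting centres.

Choose $T_0$ such that $\Psi''\geq0$ for $|t|\geq T_0$. Call a centre $s$ \emph{missed} if $|r_i-s|>T_0+1$ for all $i$. In that case $\Xi$ is convex on $[s-1,s+1]$, while $2v(s)-v(s-1)-v(s+1)\gtrsim1$. Hence
\begin{equation}\label{missed}
\|v-\Xi\|_{H^1(\{|t-s|\leq1\})}\gtrsim1 .
\end{equation}
If $\Xi\in\cM_\nu^+$, then at least $k$ centres are missed. If in addition some centre is missed, then \eqref{missed} and \eqref{k} give
\[
\|v-\Xi\|^2\gtrsim\max\{k,1\}\gtrsim\nu x\gtrsim\nu F(x)^2 .
\]
This proves the second assertion. For the first one, two cases remain:
\begin{enumerate}
\item[(A)] all $\alpha_i$ are equal to $1$;
\item[(B)] $k=0$, $\Xi$ has $\nu$ terms, and $|r_i-s_i|\leq T_0+1$ for all $i$.
\end{enumerate}
In case (B) we have $\nu F(x)^2\lesssim\nu x\lesssim1$. So we may assume that $\|v-\Xi\|$ is smaller than a fixed small constant, and then $\alpha_i\sim1$ for all $i$.

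{\bf Step 2.} Localization.

Let $\nu/4\leq j\leq3\nu/4$, so that $Q_j\sim x$. Put $D_j=\{s_j-1\leq t\leq s_{j+1}+1\}$ and $\ve_j=\|V-\Xi\|_{H^1(D_j)}$. There are $\gtrsim\nu$ such indices, and the $D_j$ have bounded overlap. So it suffices to prove that $\ve_j\gtrsim F(x)$. We may assume that $\ve_j$ is small. Then $\Xi\lesssim1$ on $D_j$ and, by \eqref{missed}, neither $s_j$ nor $s_{j+1}$ is missed.

Write $L\Xi-\Xi^p=\mathcal S-\cR_\Xi$, where
\[
\mathcal S=\sum_i(\alpha_i-\alpha_i^p)\Psi(\cdot-r_i)^p,\qquad \cR_\Xi=\Xi^p-\sum_i\alpha_i^p\Psi(\cdot-r_i)^p\geq0 .
\]
The function $(\sum y_i)^p-\sum y_i^p$ is nondecreasing in each $y_i\geq0$, and it is at least $(p-1)y_1^{p-1}y_2$ if $y_2\leq y_1$. Therefore
\begin{equation}\label{Rlow}
\cR_\Xi\gtrsim\Psi_j^{p-1}\Psi_{j+1}\sim xe^{-(p-2)\lambda(t-s_j)}\qquad\text{for }s_j\leq t\leq t_j .
\end{equation}
Since $|LV-V^p|\lesssim xU^p$, every $0\leq\varphi\in H^1$ supported in $D_j$ satisfies
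\begin{equation}\label{test}
\Big|\int_\cC(\cR_\Xi-\mathcal S)\varphi\Big|\lesssim\ve_j\|\varphi\|+x\int_\cC U^p\varphi .
\end{equation}

We claim that $|\mathcal S|\lesssim(\ve_j+x)U^p$ on $D_j$. In case (A), $\mathcal S=0$. In case (B) we use that $Q_i\lesssim x$ for all $i$. Within distance $1$ of $s_i$, both $\cR_\Xi$ and the sum of the terms of $\mathcal S$ other than the $i$-th are $O(x)$. Testing \eqref{test} with a fixed bump function at $s_i$ gives $|\alpha_i-\alpha_i^p|\lesssim\ve_j+x$ for $i=j,j+1$. The remaining terms of $\mathcal S$ add up to $O(x^pU^p)$ on $D_j$. This proves the claim. As $\|U^p\|_{L^2(D_j)}\lesssim1$, \eqref{test} becomes
\begin{equation}\label{test2}
\int_\cC\cR_\Xi\,\varphi\lesssim\ve_j\|\varphi\|+x\int_\cC U^p\varphi .
\end{equation}

{\bf Step 3.} Two test functions.

First let $\varphi$ be a fixed bump function translated to $s_j+T$. By \eqref{Rlow} and \eqref{test2},
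\[
xe^{-(p-2)\lambda T}\lesssim\ve_j+xe^{-p\lambda T}.
\]
We fix $T=T(d,\mathcal K)$ large, which is allowed for small $x$, and obtain $x\lesssim\ve_j$.

Next let $\varphi=\chi(t)e^{-(p-2)\lambda(t-s_j)}$, where the cut-off $\chi$ equals $1$ on $[s_j,t_j]$ and vanishes outside $[s_j-1,t_j+1]$. Then \eqref{Rlow} and \eqref{test2} give $x\|\varphi\|^2\lesssim(\ve_j+x)\|\varphi\|$. By \eqref{neck}, $x\|\varphi\|\sim F(x)$. Hence $F(x)\lesssim\ve_j+x\lesssim\ve_j$.
\end{proof}

\noindent\textbf{Proof of $(b)$ of Theorem~\ref{main}:}
The function $u_1$ was constructed in Section~7.1. The bounds for $u_2$ follow from Proposition~\ref{lower}. Indeed, $x\sim\sqrt\nu\,\gamma$, and by \eqref{k} we have $k\geq1$ when $\nu^{3/2}\gamma$ is large.
\hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor}:}
On the curve, $\Phi_\nu(\gamma)=(\nu\gamma/\kappa)^{1/3}$. For fixed $\nu$, the other terms of \eqref{mainest} are $O(\Gamma^{1/2})$ as $\Gamma\to0$. Since $\eta$ is arbitrary, part $(a)$ and the example $u_1$ give the limit of $C_\nu(\gamma)$.

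Let $x=\sqrt\nu\,\Gamma$. If $x\leq1$, then part $(a)$ gives
\[
\dist(u,\cM_\nu)\lesssim(\nu\Gamma)^{1/3}+\sqrt{\nu x}\lesssim\sqrt\nu\,x^{1/3}=\nu^{2/3}\Gamma^{1/3}.
\]
If $x\geq1$, the same bound follows from \eqref{trivial}. Conversely, for $\nu\geq2$ the example $u_2$ with $\gamma=C^{-1}\nu^{-1/2}$ has distance $\gtrsim\sqrt\nu\sim\nu^{2/3}\gamma^{1/3}$. For $\nu=1$ we have $C_1(\infty)\geq\kappa^{-1/3}$.

The upper bounds were proved for the smallest of the three sets and the lower bounds for their union. So the result holds for each of them.
\hfill$\Box$

\end{document}
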